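# A sum rule for subdiffusion and cage breaking in two-dimensional granular materials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an inequality that ties the response of a grain in a dense two-dimensional packing to the deformation and rupture of its cage. It holds at every time and system size, and requires neither detailed balance nor an elastic description. Combined with an Einstein relation, it shows that the exponent 1/4, measured for the root mean square displacement under cyclic shear, is the largest that intact cages allow. It also gives a minimal number of broken bonds for any faster motion. Under detailed balance, we characterize the displacement curves compatible with permanent cages by the square summability of their increments, and we bound the size of the cooperative motion from both sides.

---

In a dense liquid or colloidal suspension, a particle rattles for a long time among the same neighbours before it diffuses away. The usual evidence for this cage effect is the shape of the root mean square displacement $\sigma(t)$. A subdiffusive stretch is read as trapping, and the return to the logarithmic slope $1/2$ as escape [1].

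Marty and Dauchot [2] found this shape in an athermal system, a bidisperse layer of cylinders under cyclic shear. The slope was $1/4$ up to about 300 cycles and 0.3 diameter, and $1/2$ afterwards. Later experiments resolved individual cage jumps [3], but also showed that sheared grains can move much farther than they move relative to their neighbours [4]. In two dimensions, Mermin–Wagner modes carry particles arbitrarily far together with their cages [5]. It is therefore common to record two further quantities: the displacement relative to the neighbours, and the number of broken bonds [6]. To our knowledge, no general law relates them to $\sigma(t)$.

Existing theory treats particular dynamics. Harmonic elasticity gives $\sigma^2\sim\ln t$, mode sums of Alexander–Pincus type describe colloidal liquids approximately [7], and self-diffusion has been bounded rigorously in constrained lattice gases [8]. The closest antecedent of this work is a scaling argument for growing surfaces. There, hyperscaling and bounded slopes limit the growth exponent to $1/(d+2)$ in dimension $d$ [9]. This anticipates the number $1/4$, but it assumes scale invariance and a fixed substrate, and it does not treat broken bonds.

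Here we derive such a law without these assumptions, and we show that it is optimal up to a constant. We then settle the borderline case of a slope exactly equal to $1/4$ under detailed balance. The work is entirely theoretical.

The setting is the following. The positions of $N$ grains after cycle $n$, measured from their centre of mass, form a vector $x_n\in\mathbb R^{2N}$. The process is stationary and square integrable. We write $E_n$ for the average conditioned on the history up to cycle $n$, which may include hidden variables such as contact forces. With $u=x_t-x_0$, let

$$M(t)=\sigma^2(t)=\frac{\langle|u|^2\rangle}{N},\qquad \delta M_n=M(n+1)-M(n).$$

The unpredictable part of cycle $n$ is the *kick* $m_n=x_n-E_{n-1}x_n$, and we define

$$r_n=\frac{\langle x_{n+1}\cdot m_1\rangle}{N}.$$

Biasing the first cycle by a factor $e^{w\cdot m_1}$ shifts $\langle x_{n+1}\rangle$ by $\langle x_{n+1}(w\cdot m_1)\rangle$ at first order. Thus $r_n$ is the impulse response of a grain after $n$ cycles.

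The cages are described by a graph $G$ on the grains, known at time 0, with at most $zN/2$ bonds. Its Laplacian $L$ is defined by $f\cdot Lf=\sum_{ij\in G}|f_i-f_j|^2$. It has eigenvalues $\lambda_1\le\dots\le\lambda_{N-1}$ on scalar fields of zero sum. At time $t$, a set $F$ of bonds is declared broken, by any rule whatever, and we put

$$\varepsilon(t)=\frac{\langle|F|\rangle}{N},\qquad \Delta(t)=\frac1N\Big\langle\sum_{ij\in G\setminus F}|u_i-u_j|^2\Big\rangle .$$

We make two hypotheses, with constants $s$ and $\kappa$:

$$E_{n-1}\,e^{w\cdot m_n}\le e^{s|w|^2/2}\quad\text{for all }w,\tag{H1}$$

$$\langle\#\{j:\lambda_j\le\lambda\}\rangle\le\kappa\lambda N\quad\text{for all }\lambda\ge0.\tag{H2}$$

(H1) says that the kicks of a single cycle are not correlated across the whole sample. Suppose that each grain makes a bounded step, determined by independent random variables attached to a bounded number of nearby grains. Then (H1) follows from the bounded differences inequality [10], with $s$ independent of $N$.

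As an example, let each hard disc of a bidisperse packing draw a small isotropic trial step. It takes the step if the new position is in the box and if neither of its two positions overlaps the old or trial position of another disc. Exchanging old and trial positions leaves this test unchanged, so this athermal dynamics also obeys detailed balance for the flat measure.

(H2) is the Debye law of a two-dimensional network. On a $q\times q$ grid, the eigenvalues are

$$4\sin^2\frac{\pi\alpha}{2q}+4\sin^2\frac{\pi\beta}{2q}\ \ge\ \frac{4(\alpha^2+\beta^2)}{q^2},\qquad 0\le\alpha,\beta<q.$$

At most $3R^2$ nonzero pairs satisfy $\alpha^2+\beta^2\le R^2$, so $\kappa=3/4$.

For an amorphous packing, divide the box into $q\times q$ cells. Suppose that each holds between 1 and $\nu$ centres, and that grains in the same cell or in side-adjacent cells are bonded. If $\bar f$ denotes the cell average, then

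$$f\cdot Lf\ge|f-\bar f|^2+\sum_{c\sim c'}(\bar f_c-\bar f_{c'})^2,\qquad |f|^2\le|f-\bar f|^2+\nu\sum_c\bar f_c^{\,2}.$$

By the min–max principle, for $\lambda<1$ the packing has no more eigenvalues up to $\lambda$ than the grid has up to $\nu\lambda$. Hence (H2) holds with $\kappa=\nu$, the case $\lambda\ge1$ being trivial.

Our main result limits the accumulated response of a grain.

**Theorem 1.** *Under (H1) and (H2), for every $N$ and every $t\ge1$,*

$$\sum_{n=0}^{t-1}r_n^2\ \le\ 8s\left[\kappa\Delta\,\ln\Big(1+\frac{M}{\kappa\Delta}\Big)+M\varepsilon\,\ln\frac{ez}{\varepsilon}\right],\tag{1}$$

*where $M$, $\Delta$ and $\varepsilon$ are taken at time $t$.*

*Proof.* Call the left side $Q$, and assume $Q>0$. We compare $u$ with the weighted sum of kicks

$$B=\sum_{k=1}^t r_{t-k}\,m_k .$$

Stationarity gives $\langle x_t\cdot m_k\rangle=Nr_{t-k}$, while $\langle x_0\cdot m_k\rangle=0$. Together with (H1), applied once per cycle, this gives

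$$\langle u\cdot B\rangle=NQ,\qquad E_0\,e^{w\cdot B}\le e^{sQ|w|^2/2}.\tag{2}$$

Fix $\theta>0$. Let $L_F$ be the Laplacian of $G\setminus F$, and let $R_F=(1+\theta L_F)^{-1}$ on fields of zero sum. Since $\langle u\cdot R_F^{-1}u\rangle=N(M+\theta\Delta)$, the Cauchy–Schwarz inequality yields

$$NQ^2\le(M+\theta\Delta)\,\langle B\cdot R_FB\rangle .\tag{3}$$

The difficulty is that $F$ depends on the kicks. We first take a set $F'$ that is known at time 0, and use the Gaussian linearization of [11]. Let $g$ be an independent standard Gaussian vector, and let $a_j\in(0,1]$ be the scalar eigenvalues of $R_{F'}$, each of which occurs for two spatial components. By (2),

$$E_0\exp\frac{B\cdot R_{F'}B}{4sQ}=E_gE_0\exp\frac{(R_{F'}^{1/2}g)\cdot B}{\sqrt{2sQ}}\le E_g\exp\frac{g\cdot R_{F'}g}{4}=\prod_j\frac1{1-a_j/2}\le2^{\sum_ja_j}.$$

Removing one bond is a perturbation of rank one. By interlacing, it raises $\sum_ja_j$ by at most 1. Therefore

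$$\sum_ja_j\le\Gamma+|F'|,\qquad\Gamma=\sum_j\frac1{1+\theta\lambda_j}.$$

We now sum over all possible broken sets with weights, as in statistical model selection [12]. For any $p>0$, we have $\sum_{F'\subset G}p^{|F'|}\le e^{pzN/2}$. The term belonging to the actual set $F$ is at most the whole sum, so

$$\Big\langle\exp\Big[\frac{B\cdot R_FB}{4sQ}-\Gamma\ln2-|F|\ln\frac2p-\frac{pzN}2\Big]\Big\rangle\le1 .$$

Jensen's inequality, with $p=2\varepsilon/z$, gives

$$\langle B\cdot R_FB\rangle\le4sQ\Big[\langle\Gamma\rangle\ln2+N\varepsilon\ln\frac{ez}{\varepsilon}\Big].\tag{4}$$

By (H2), the mean number of eigenvalues up to $\lambda$ is at most $N\min(1,\kappa\lambda)$. An integration by parts then gives

$$\frac{\langle\Gamma\rangle}N\le\int_0^{1/\kappa}\frac{\kappa\,d\lambda}{1+\theta\lambda}=\frac\kappa\theta\ln\Big(1+\frac\theta\kappa\Big).$$

Inserting this and (4) into (3), with $\theta=M/\Delta$, proves (1). The cases $\varepsilon=0$ and $\Delta=0$ follow by letting $p\to0$ and $\theta\to\infty$. ∎

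No reversibility was used. To pass from the response to the displacement, we need a one-sided Einstein relation, which says that the ratio of fluctuation to response is bounded:

$$|\delta M_n|\le T\,r_n.\tag{H3}$$

This holds with $T=2$ for a Markov chain with detailed balance whose transition operator $P$ has nonnegative spectrum. The last condition can be arranged by counting two cycles as one. Indeed, $C(n)=\langle x_0\cdot x_n\rangle/N$ is then nonincreasing, $M(n)=2[C(0)-C(n)]$, and

$$r_n=C(n)-C(n+2)=\tfrac12(\delta M_n+\delta M_{n+1}).$$

Under (H3), we have $M(t)^2\le t\sum_{n<t}\delta M_n^2\le tT^2\sum_{n<t}r_n^2$. Since $M^2\le X+YM$ implies $M\le\sqrt X+Y$, Theorem 1 gives

$$M\ \le\ T\sqrt{8s\kappa\,t\,\Delta\,\ln\Big(1+\frac M{\kappa\Delta}\Big)}\ +\ 8T^2s\,t\,\varepsilon\ln\frac{ez}\varepsilon .\tag{5}$$

Now call a bond broken when $|u_i-u_j|$ exceeds a fixed length $a$. Then $\Delta\le za^2/2$. Also $M(t)\le t^2M(1)\le2Tst^2$, because $r_0\le2s$. Hence

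$$\boxed{\ \sigma^2(t)\le C\Big[\sqrt{t\ln(1+t)}+t\,\varepsilon(t)\ln\frac{ez}{\varepsilon(t)}\Big]\ }\tag{6}$$

where $C$ depends only on $s$, $\kappa$, $z$, $T$ and $a$.

The two terms of (6) carry the two exponents reported in [2]. In what follows, large-time statements refer to the limit $N\to\infty$ at fixed constants.

- With intact cages, $\sigma$ cannot sustain a slope larger than $1/4$, whatever the interactions.
- A law $\sigma\propto t^\delta$ with $\delta>1/4$ requires $\varepsilon\ln(ez/\varepsilon)\gtrsim t^{2\delta-1}$.
- Diffusion, $M\simeq4Dt$, requires a finite density of broken bonds. By (5), $\liminf_{t\to\infty}\varepsilon\ln(ez/\varepsilon)\ge D/(2T^2s)$.

The association of lasting diffusion with cage breaking thus becomes a quantitative theorem.

Neither logarithm in (1) can be removed under (H1) and (H2). To see this, take a large grid with standard Gaussian kicks, let $x_n$ denote the deviation from the lattice sites, and put $H_n=m_{n-1}+\dots+m_{n-t}$. The symbol $\asymp$ means equality up to constant factors.

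For the first logarithm, let $x_n=m_n+WH_n$, where $W$ multiplies mode $j$ by $\min(1,\Lambda/\lambda_j)$ and $\Lambda=t^{-1/2}$. Then $r_n\asymp\Lambda\ln t$ for $1\le n<t$, while $M\asymp\sqrt t$ and $\Delta\asymp\ln t$. With no broken bonds, both sides of (1) are of order $\ln^2t$.

For the second, fix a small $p$. Let $x_{n,i}=m_{n,i}+H_{n,i}$ if $|H_{n,i}|^2>2t\ln(1/p)$, an event of probability $p$, and $x_{n,i}=m_{n,i}$ otherwise. Break the bonds of every grain for which this event occurs at time 0 or $t$. Then $\varepsilon\asymp p$ and $\Delta=O(1)$. For large $t$, we have $r_n\asymp p\ln(1/p)$ for $1\le n<t$, and $M\asymp tp\ln(1/p)$. Both sides of (1) are of order $tp^2\ln^2(1/p)$.

It remains to decide whether the slope $1/4$ itself can last forever. For this we assume that the dynamics is an ergodic Markov chain with detailed balance and nonnegative spectrum, and we declare no bond broken. Permanent cages then mean that $\Delta(t)$ is bounded uniformly in $t$ and $N$.

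Let $\chi$ be the largest mean square step, in one cycle, of a mode $\sum_ie_ix_i$ with $\sum_ie_i^2=1$. Each component $f$ of such a mode satisfies

$$\langle(f_1-f_0)^2\rangle=2\langle f(1-P)f\rangle\le2\langle f(1-P^2)f\rangle\le2s.$$

The last step holds because $\langle f(1-P^2)f\rangle$ is the variance of the kick of $f$. Thus $\chi\le4s$. By the spectral theorem, the mean square displacement of such a chain, or a limit of them as $N\to\infty$, has the form

$$M(t)=M(1)\int_0^1(1+y+\dots+y^{t-1})\,\rho(dy),\tag{7}$$

where $\rho$ is a probability measure.

**Theorem 2.** *Assume this setting, with (H1) and (H2).*

*(a) If $G$ is independent of the motion, then for every $n$,*

$$\Delta(n+1)-\Delta(n)\ge\frac{\delta M_n^2}{2\kappa\chi}.\tag{8}$$

*(b) If $G$ is a function of the state at time 0, then*

$$\sum_{n\ge0}\delta M_n^2\le4\kappa\chi\lim_{t\to\infty}\Delta(t).\tag{9}$$

*(c) Conversely, let $M$ be any nonzero function of the form (7) with $\sum_n\delta M_n^2<\infty$. On each $q\times q$ grid there is a Gaussian dynamics satisfying the hypotheses, with $\chi=M(1)$ and $s=\chi/2$, whose mean square displacement tends to $M$ as $q\to\infty$, and for which*

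$$\sup_t\Delta(t)\le\frac{4\pi^2}{\chi}\sum_{n\ge0}\delta M_n^2 .$$

*Proof.* (a) Condition on $G$. Let $S_j(t)$ be the mean square displacement of the $j$th normalized eigenmode of $L$, and let $p_j=S_j(n+1)-S_j(n)$. This is a sum of two terms of the form $2\langle fP^n(1-P)f\rangle$, so $0\le p_j\le S_j(1)\le\chi$. We split the modes at a level $\Lambda$, as in Nash's inequality [13]:

$$\lambda_jp_j\ge\Lambda p_j-\chi(\Lambda-\lambda_j)_+ .$$

Summing over $j$, averaging over $G$ and using (H2), we get

$$\Delta(n+1)-\Delta(n)\ge\Lambda\,\delta M_n-\tfrac12\kappa\chi\Lambda^2 .$$

The choice $\Lambda=\delta M_n/(\kappa\chi)$ gives (8).

(b) Put $\tilde x=x-\langle x\rangle$ and $c=\big\langle\tilde x\cdot\langle L\rangle\tilde x\big\rangle/N$. Ergodicity and the nonnegative spectrum imply that $P^tf\to\langle f\rangle$ for integrable $f$, so the states at times 0 and $t$ become independent. For an independent copy of $G$, the function $\Delta$ therefore tends to $2c$, and (a) gives $\sum_n\delta M_n^2\le4\kappa\chi c$. For $G$ itself,

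$$\lim_{t\to\infty}\Delta(t)=c+\frac{\langle\tilde x_0\cdot L\tilde x_0\rangle}N\ge c .$$

(c) Square summability excludes an atom of $\rho$ at 1. Let $y(v)$ be a nonincreasing function on $(0,1)$ whose values have distribution $\rho$, and put $\tau(v)=1/(1-y(v))$ and $y_j=y(j/N)$. Let each component of grid mode $j$ evolve independently as

$$\xi_{n+1}=y_j\xi_n+\eta_{n+1},$$

with Gaussian noise $\eta$ of variance $\chi(1+y_j)/4$. Then $S_j(t)=\chi(1-y_j^t)/(1-y_j)$, and $N^{-1}\sum_jS_j(t)$ is a Riemann sum converging to (7).

There are at least $j$ nonzero grid modes with $\alpha,\beta\le\sqrt j$, so $\lambda_j\le2\pi^2j/N$. As $\tau$ is nonincreasing,

$$\Delta(t)\le\frac{2\pi^2\chi}N\sum_j\frac jN\,\tau\Big(\frac jN\Big)\le4\pi^2\chi\int_0^1v\,\tau(v)\,dv .$$

On the other hand, $1-yy'\le2\max(1-y,1-y')$, and hence

$$\sum_n\delta M_n^2=\chi^2\!\iint\frac{dv\,dv'}{1-y(v)y(v')}\ge\frac{\chi^2}2\iint\min\big(\tau(v),\tau(v')\big)\,dv\,dv'=\chi^2\!\int_0^1v\,\tau(v)\,dv .$$

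The two displays prove (c). ∎

In this class, a displacement curve is therefore compatible with permanent cages **if and only if its increments are square summable**. The Cauchy–Schwarz inequality applied to the tail of the sum then gives $\sigma=o(t^{1/4})$.

The slope $1/4$ fails this test, but only logarithmically. If $\delta M_n\ge A/(2\sqrt n)$ for $1\le t_1\le n<t_2$, then (8) gives

$$\ln\frac{t_2}{t_1}\le\frac{8\kappa\chi\,\Delta(t_2)}{A^2}.$$

Such a regime must end if the bond fluctuations stay bounded. It can nevertheless be exponentially long, whereas any larger slope makes $\Delta$ grow as a power of time.

A local model realizes this borderline. It is the overdamped grid with bending energy $|Lx|^2$ and no elastic modulus, a vector version of the Mullins–Herring surface [9]. There $S_j(t)\asymp\min\big(t,(N/j)^2\big)$, so that $M\asymp\sqrt t$ and $\Delta\asymp\ln t$.

We turn to the spatial extent of the motion, in the setting of Theorem 2(a). Since $S_j(t)\le\chi t$, (H2) shows that the modes with $\lambda\le M/(4\kappa\chi t)$ carry at most a quarter of $M$. Since $\Delta=\langle\sum_j\lambda_jS_j\rangle/N$, so do the modes with $\lambda>4\Delta/M$. At least half of the mean square displacement therefore comes from modes whose length $\ell=\lambda^{-1/2}$, counted in bonds, satisfies

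$$\frac{M}{4\Delta}\ \le\ \ell^2\ \le\ \frac{4\kappa\chi t}{M}.\tag{10}$$

When $M=A\sqrt t$, the ratio of the two bounds is $16\kappa\chi\Delta/A^2$. A slope $1/4$ with slowly varying $\Delta$ thus forces $\ell\propto t^{1/4}$, up to slowly varying factors. The number of grains that move together then grows as $\sqrt t$. Note that $\ell$ describes correlations of displacements, and differs in definition from the relaxation-time length measured in [2].

To conclude, the exponent $1/4$ has a meaning that does not depend on a microscopic model. It is the ceiling for caged motion in two dimensions, and Eq. (6) gives the cost of exceeding it in broken bonds. Theorem 1 needs no detailed balance, so it applies to frictional and athermal dynamics satisfying (H1) and (H2).

Two limits of the result should be kept in mind. First, the ceiling on $\sigma$ requires (H3). Long-time Einstein relations have been measured in sheared grains [14], but (H3) at every lag remains an assumption for them. Second, we have not shown that the experiment of [2], whose subdiffusive displacements are smaller than a diameter, saturates the bound. Recording $\Delta$ and $\varepsilon$ together with $\sigma$ and the kicks, for all the grains of a sample, would decide this.

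---

[1] B. Doliwa and A. Heuer, Phys. Rev. Lett. **80**, 4915 (1998); E. R. Weeks and D. A. Weitz, cond-mat/0111073.

[2] G. Marty and O. Dauchot, Phys. Rev. Lett. **94**, 015701 (2005), cond-mat/0407017.

[3] R. Candelier, O. Dauchot and G. Biroli, Phys. Rev. Lett. **102**, 088001 (2009).

[4] M. Mailman, M. Harrington, M. Girvan and W. Losert, arXiv:1207.0022.

[5] B. Illing *et al.*, arXiv:1510.05804; S. Vivek *et al.*, arXiv:1604.07338; H. Shiba *et al.*, arXiv:1510.02546.

[6] V. M. Bedanov, G. V. Gadiyak and Y. E. Lozovik, Phys. Lett. A **109**, 289 (1985); R. Yamamoto and A. Onuki, Phys. Rev. E **58**, 3515 (1998).

[7] S. Alexander and P. Pincus, Phys. Rev. B **18**, 2011 (1978); T. Ooshida *et al.*, arXiv:1604.03467.

[8] O. Blondel and C. Toninelli, Ann. Inst. H. Poincaré Probab. Stat. **54**, 2335 (2018); A. Ertul and A. Shapira, Electron. Commun. Probab. **26**, no. 3 (2021).

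[9] J. Krug, Adv. Phys. **46**, 139 (1997); J. M. López, M. Castro and R. Gallego, cond-mat/0503703.

[10] C. McDiarmid, in *Surveys in Combinatorics* (Cambridge University Press, 1989), p. 148. If changing the $j$th of several independent variables changes $Z$ by at most $c_j$, then $\langle e^{Z-\langle Z\rangle}\rangle\le\exp(\sum_jc_j^2/8)$.

[11] D. Hsu, S. M. Kakade and T. Zhang, Electron. Commun. Probab. **17**, no. 52 (2012).

[12] L. Birgé and P. Massart, J. Eur. Math. Soc. **3**, 203 (2001).

[13] J. Nash, Amer. J. Math. **80**, 931 (1958).

[14] C. Song, P. Wang and H. A. Makse, Proc. Natl. Acad. Sci. USA **102**, 2299 (2005); Z. Zeng *et al.*, arXiv:2209.10473.
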